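# Power corrections to the process $\gamma\gamma^*\to\pi\pi$: light-cone sum rules with exact dependence on the two-pion mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the leading-order kinematic power corrections to $\gamma^*\gamma^{(*)}\to\pi\pi$ to all twists. For arbitrary space-like photon virtualities, each conformal wave contributes a manifestly gauge-invariant tensor generated by one scalar integral. For a real photon, the three helicity amplitudes of every partial wave follow from one explicit series in $W^2/(Q^2+W^2)$, whose first terms reproduce the known results through twist six. We then derive light-cone sum rules for all three amplitudes without expanding in the two-pion mass $W$. At the $f_2(1270)$ mass and $Q^2=4$ GeV$^2$, power corrections lower the helicity-conserving $D$ wave by about 40% at this order.

## 1. Introduction

Pion pair production in $\gamma^*\gamma$ collisions is described at large $Q^2$ by two-pion distribution amplitudes ($2\pi$DAs) [2,3]. The process has been measured by Belle [4], and the data have been used to extract the gravitational form factors of the pion [5]. Many of the events lie in the resonance region, where $W^2/Q^2$ is not small.

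Three kinds of power corrections enter there. *Soft* corrections reflect the hadronic structure of the real photon. *Kinematic* corrections come from the twist-two operators and their total derivatives, and require no input beyond the $2\pi$DA. *Dynamical* corrections involve independent multiparton operators.

Kivel and Mankiewicz [1] estimated the soft correction to the helicity-conserving amplitude with Khodjamirian's light-cone sum rule (LCSR) method [6]. They set $W=0$ in the hard amplitude and found the correction small above $Q^2\simeq4$ GeV$^2$. Braun, Kivel, Strohmaier and Vladimirov [7] treated the $f_2(1270)$. They computed the $W^2/Q^2$ term and kept the meson mass in the propagator of a leading-twist sum rule, but left the helicity-flip sum rules open. The hadronic photon correction for this meson was also studied recently in [8].

The theory of kinematic corrections has developed separately. The twist-two operators alone were resummed in [9], and their total derivatives were included at twist four in [10]. Braun, Ji and Manashov (BJM) then obtained the coordinate-space operator product expansion (OPE) with all such derivatives [11], and showed that the real-photon limit is finite to all powers [12]. To our knowledge, explicit amplitudes are available only to finite order:

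- twist four for $\gamma^*\gamma\to\pi\pi$ [13];
- twist four for two virtual photons [14];
- twist six for deeply virtual Compton scattering (DVCS) [12,15].

In this paper we remove the truncation. Starting from the BJM expansion, we obtain the all-twist amplitude for two virtual photons, Eq. (12), and its real-photon limit, Eqs. (24) and (25). The first of these is the input that a sum rule needs, so soft and kinematic corrections can be calculated together. Dynamical corrections are not included.

Sections 2 and 3 fix the notation. Section 4 derives the all-twist tensor and Section 5 the helicity amplitudes. Sections 6 and 7 contain the sum rules and their matching to radiative corrections. Numerical estimates and a summary follow. The Appendix proves the integral identities that we use.

## 2. General definitions

We consider $\gamma^*(q)\gamma^{(*)}(q')\to\pi\pi$ with $P=q+q'$, $P^2=W^2$, $q^2=-Q^2$ and $q'^2=s$. For photon polarizations $e,e'$ the amplitude is

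$$
T(e,e')=i\,e_\mu e'_\nu\int d^4x\,e^{-iqx}\langle\pi\pi|\mathrm T J^\mu_{\rm em}(x)J^\nu_{\rm em}(0)|0\rangle . \tag{1}
$$

It is convenient to introduce

$$
a=q,\quad b=-q'=q-P,\quad X=(ab)^2-a^2b^2,\quad S=Q^2+W^2,\quad \tau=W^2/S . \tag{2}
$$

The derivative $\partial=\partial/\partial q$ is taken at fixed $P$. We also write $\bar u=1-u$, $z=u\bar u$ and $v=2u-1$.

In the rest frame of the pair, let $\mathbf n$ be the direction of one pion and $\theta$ its angle with $\mathbf q$. For transverse $e,e'$ and the longitudinal vector $e_L=(Q/\sqrt X)\,[P+(Pq)q/Q^2]$, the helicity amplitudes are defined by

$$
\begin{aligned}
T(e,e')&=(\mathbf e\cdot\mathbf e')\,T_0+\big[(\mathbf e\cdot\mathbf n)(\mathbf e'\cdot\mathbf n)-\tfrac12(\mathbf e\cdot\mathbf e')\sin^2\theta\big]T_2,\\
T(e_L,e')&=(\mathbf e'\cdot\mathbf n)\,T_1 .
\end{aligned}\tag{3}
$$

The amplitude $T_0^{\gamma\pi\pi}$ of [1] is $2T_0$.

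## 3. Two-pion distribution amplitudes

For $x^2=0$, and with the Wilson line implied, the charge-weighted $2\pi$DA is defined by

$$
\sum_qe_q^2\langle\pi\pi|\bar q(x)\,x\!\cdot\!\gamma\,q(0)|0\rangle=(Px)\int_0^1\!du\,e^{iuPx}\,\Phi
=\sum_N i^{N+1}h_N(x)\int_0^1\!du\,z^Ne^{iuPx}. \tag{4}
$$

The last form is the conformal expansion, with $N=2,4,\dots$. Here $h_N(x)$ is the matrix element of the traceless spin-$N$ conformal operator contracted with $x$. It is therefore a harmonic polynomial of degree $N$. We abbreviate

$$
c=N(N+1),\qquad c_J=J(J+1),\qquad \kappa=\frac1{c(c-2)} .
$$

The expansion in partial waves reads [3]

$$
\Phi=6z\sum_N\ \sum_{J=0,2,\dots,N}B_{NJ}(W^2)\,C^{3/2}_{N-1}(v)\,P_J(\cos\theta). \tag{5}
$$

The model of [1] retains $B_{20}$ and $B_{22}$. We keep all the coefficients.

Let $\mathcal Y(q)=X^{J/2}P_J(\cos\theta)$. This is a harmonic polynomial of degree $J$ in $q$, and $P\!\cdot\!\partial\,\mathcal Y=0$. The Rodrigues formula $6zC^{3/2}_{N-1}(v)=-(3c/N!)\,\partial_u^{N-1}z^N$ gives

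$$
h_N(x)=-\frac{3c}{N!}\sum_JB_{NJ}\,(Px)^{N-J}\,\mathcal Y(x)+x^2(\dots). \tag{6}
$$

## 4. Two virtual photons: kinematic corrections of all twists

We use the following result of BJM ([11]; Eqs. (2.1), (2.10) and (2.20) of [12]). At tree level, the spin-$N$ operator and all its total derivatives contribute

$$
\begin{aligned}
\langle \mathrm T J^\mu_{\rm em}(x)J^\nu_{\rm em}(0)\rangle_N=\frac{i^N}{\pi^2}\int_0^1\!du\,z^Ne^{iuPx}\Big\{&g^{\mu\nu}\Big[\frac{h}{x^4}+\frac{zW^2h+iv\,P\!\cdot\!\partial_xh}{4(N+1)x^2}\Big]\\
&+\frac{i(P^\nu\partial_x^\mu-P^\mu\partial_x^\nu)h}{2c\,x^2}+x^\mu(\dots)+x^\nu(\dots)\Big\},
\end{aligned}\tag{7}
$$

where $h=h_N$ and $x^2$ stands for $x^2-i0$. The omitted terms are polynomials in $x$ and $P$ divided by $x^2$ or $x^4$, and have degree at least $N-4$ in $x$. The full expression is Bose symmetric and obeys both Ward identities, up to terms regular at $x^2=0$. Axial-vector operators do not contribute for two pions.

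Most of the complexity of the BJM formula lies in the omitted terms. We shall show that the Ward identities determine them.

Take $s<0$ and define

$$
\ell=q-uP,\qquad D=-\ell^2=\bar uQ^2-us+zW^2>0,\qquad K_m=\frac{2^m\Gamma(m)}{D^m},\qquad K_0=-\ln D .
$$

Under $i\int d^4x\,e^{-i\ell x}$ one has $1/(\pi^2x^4)\to K_0$, $1/(\pi^2x^2)\to-2K_1$ and $x\to i\partial$. Since $h$ is harmonic, $h(\partial)K_m=h(\ell)K_{m+N}$. Introduce

$$
\mathcal V=\int_0^1\!du\,z^Nh(\ell)K_{N+1},\qquad
\mathcal U=\int_0^1\!du\,z^N\Big[hK_N-\frac{v\,(P\!\cdot\!\partial h)K_N+zW^2hK_{N+1}}{2(N+1)}\Big]. \tag{8}
$$

We write $\equiv$ for equality up to gradients $e\!\cdot\!\partial(\dots)$ and $e'\!\cdot\!\partial(\dots)$. These are the transforms of terms proportional to $x^\mu$ and $x^\nu$. Equation (7) becomes

$$
T_N\equiv(ee')\,\mathcal U+\frac1c\big[(eb)(e'a)-(ea)(e'b)\big]\mathcal V . \tag{9}
$$

With $E_a=a\!\cdot\!\partial$ and $E_b=b\!\cdot\!\partial$, the two functions obey four identities, proved in the Appendix:

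$$
\begin{aligned}
&\partial^2\mathcal U=2\mathcal V, &&(E_a+2)(E_b+1)\mathcal V=c\,\mathcal V,\\
&(E_a+1)E_b\,\mathcal U-(ab)\mathcal V=c\,\mathcal U,\qquad &&\big[a^2(E_b+1)+b^2(E_a+1)\big]\mathcal V=4c\,\mathcal U .
\end{aligned}\tag{10}
$$

The last one expresses $\mathcal U$ through $\mathcal V$.

As in the usual construction of gauge-invariant bases (see [16]), we work with the photon field strengths $F^{\alpha\beta}=a^\alpha e^\beta-a^\beta e^\alpha$ and $F'^{\alpha\beta}=b^\alpha e'^\beta-b^\beta e'^\alpha$. From them we form

$$
\Theta^{\alpha\beta}=F^{\alpha\rho}F'^{\beta}{}_{\rho}-\tfrac14g^{\alpha\beta}F\!\cdot\!F',\qquad
j=a^2e-(ea)a,\qquad j'=b^2e'-(e'b)b . \tag{11}
$$

The complete kinematic contribution is then

$$
\boxed{\;T_N=\kappa\Big[(c+2)\,\Theta^{\alpha\beta}\,\partial_\alpha\partial_\beta\,\mathcal U-j^\alpha j'^\beta\,\partial_\alpha\partial_\beta\mathcal V\Big]\;} \tag{12}
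$$

The right-hand side is manifestly gauge invariant. To prove (12), we first show that it satisfies (9), and then that (9) has only one gauge-invariant completion.

**Reduction to (9).** Put $\epsilon=e\!\cdot\!\partial$, $\epsilon'=e'\!\cdot\!\partial$ and $E_{ab}=a^\alpha b^\beta\partial_\alpha\partial_\beta=E_aE_b-E_a$. Written out, the two operators are

$$
\begin{aligned}
F^{\alpha\rho}F'^\beta{}_\rho\partial_\alpha\partial_\beta&=(ee')E_{ab}-(eb)E_a\epsilon'-(e'a)E_b\epsilon+(ab)\epsilon\epsilon',\\
j^\alpha j'^\beta\partial_\alpha\partial_\beta&=(ea)(e'b)E_{ab}-b^2(ea)E_a\epsilon'-a^2(e'b)E_b\epsilon+a^2b^2\epsilon\epsilon' .
\end{aligned}\tag{13}
$$

For any coefficient $p(q)$ one has $p\,\epsilon f\equiv-(\epsilon p)f$, and likewise for $\epsilon'$. The last three terms of the first line therefore reduce to $(ee')[(E_a-1)+(E_b-1)+2]$. Those of the second line reduce to

$$
\begin{aligned}
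&[2(ea)(e'b)+(ee')b^2](E_a-1)+[2(ea)(e'b)+(ee')a^2](E_b-1)\\
&\qquad+2(ee')(a^2+b^2)+4(ea)(e'b)+4(eb)(e'a).
\end{aligned}
$$

Using $\frac12F\!\cdot\!F'=(ab)(ee')-(eb)(e'a)$ and the identities (10), we find

$$
\begin{aligned}
\Theta^{\alpha\beta}\partial_\alpha\partial_\beta\,\mathcal U&\equiv c\,(ee')\,\mathcal U+(eb)(e'a)\mathcal V,\\
j^\alpha j'^\beta\partial_\alpha\partial_\beta\mathcal V&\equiv4c\,(ee')\,\mathcal U+\big[(c-2)(ea)(e'b)+4(eb)(e'a)\big]\mathcal V .
\end{aligned}\tag{14}
$$

Substituting (14) in (12) gives (9).

**Uniqueness.** Let $\Delta^{\mu\nu}(x)$ be the difference of the two sides of (12) in coordinate space, and expand it in powers of $P$ at fixed $h$. The term of order $k$ is a homogeneous rational function of degree $d=N-4+k\ge-2$. At these degrees no contact terms arise. We show by induction on $k$ that each term is a polynomial.

Work modulo polynomials. By the reduction above, the term has the form $x^\mu f^\nu+x^\nu g^\mu$. If all lower terms are polynomials, the two Ward identities read

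$$
(d+3)f+g+x\,(\partial_x\!\cdot g)=0,\qquad (d+3)g+f+x\,(\partial_x\!\cdot f)=0 . \tag{15}
$$

For $d>-2$ the determinant $(d+2)(d+4)$ is nonzero, so $f$ and $g$ are parallel to $x$. The case $d=-2$ occurs only for $N=2$, $k=0$. There the tensor is symmetric by Bose symmetry, so we may take $f=g$, with the same conclusion.

Hence the term equals $x^\mu x^\nu\chi$. Its divergence is $(d+3)x^\nu\chi$, which must vanish modulo polynomials. This completes the induction.

Polynomials in $x$ do not contribute at $q\ne0$, so both sides of (12) have the same Taylor series in $P$. Both are finite sums of $u$-integrals of polynomials over powers of $D$. They are therefore analytic along the path $\xi P$, $0\le\xi\le1$, on which $D$ stays positive. This proves (12).

The proof uses only that $h$ is harmonic. Equation (12) thus also gives, for each $N$, the vector-operator part of the two-photon amplitude between any other hadronic states.

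## 5. Helicity amplitudes

### Two virtual photons

Insert (6) in $hK_{N+1}=h(\partial)K_1$. The terms proportional to $x^2$ drop out because $\partial^2K_1=0$, and $P\!\cdot\!\partial$ acts as $-\partial_u$. For one wave $(N,J)$ we obtain $\mathcal V=-3B_{NJ}\mathcal Y\varphi$ and $\mathcal U=-3B_{NJ}\mathcal YU$, where

$$
\begin{aligned}
\varphi&=\frac{c}{N!}\int_0^1\!du\,z^N\partial_u^{N-J}K_{J+1},\\
U&=\frac1{4(N-1)!}\int_0^1\!du\,z^{N-1}(Q^2\bar u^2-su^2)\,\partial_u^{N-J}K_{J+1}.
\end{aligned}\tag{16}
$$

The second formula follows from the last identity in (10) and Eq. (A.2).

Let subscripts 1 and 2 on $\varphi$ and $U$ denote $2\partial/\partial a^2$ and $2\partial/\partial b^2$, so that $\partial\varphi=a\varphi_1+b\varphi_2$. The same identity then reads

$$
4cU=(J+1)(a^2+b^2)\varphi+(ab)(a^2\varphi_1+b^2\varphi_2)+a^2b^2(\varphi_1+\varphi_2). \tag{17}
$$

For transverse $e,e'$ we define invariant amplitudes $G,Y,L$ by

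$$
T(e,e')=-3B_{NJ}\big[(ee')\,\mathcal Y\,G+(\epsilon\epsilon'\mathcal Y)\,Y\big],\qquad T(P,e')=-3B_{NJ}\,(\epsilon'\mathcal Y)\,L .
$$

For two transverse photons, (13) and the third identity in (10) give
$\Theta^{\alpha\beta}\partial_\alpha\partial_\beta\,\mathcal U=(ee')(c-E_a-E_b)\mathcal U+(ab)\epsilon\epsilon'\mathcal U$.
For $e=P$, only the terms of (13) that contain $\epsilon'$ survive. With $E_a\mathcal Y=E_b\mathcal Y=J\mathcal Y$ we get

$$
\begin{aligned}
G&=\kappa\big\{(c+2)\big[(c-2J)U-a^2U_1-b^2U_2\big]-a^2b^2(\varphi_1+\varphi_2)\big\},\\
Y&=\kappa\big\{(c+2)(ab)U-a^2b^2\varphi\big\},\\
L&=-\kappa\big\{(c+2)\big[XU_1+(J-1)(Pb)U\big]+b^2\big[X\varphi_2-(J-1)(Pa)\varphi\big]\big\}.
\end{aligned}\tag{18}
$$

For $J=0$ there are only two tensor structures. They are $S_0=\frac12F\!\cdot\!F'$ and the determinant $\Gamma$ of the scalar products of $(a,e,P)$ with $(b,e',P)$. Expanding in them, one finds

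$$
\begin{gathered}
\Theta^{\alpha\beta}\partial_\alpha\partial_\beta U=S_0(\varphi-2U_1-2U_2)+\Gamma U_{12},\\
(jj')=(ab)S_0+\Gamma,\qquad (jb)(j'a)=XS_0+(ab)\Gamma .
\end{gathered}
$$

Therefore $T=-3B_{N0}(S_0f_0+\Gamma f_1)$ and $G=(ab)f_0-Xf_1$, with

$$
\begin{aligned}
f_0&=\kappa\big\{(c+2)(\varphi-2U_1-2U_2)-(ab)(\varphi_1+\varphi_2)-X\varphi_{12}\big\},\\
f_1&=\kappa\big\{(c+2)U_{12}-\varphi_1-\varphi_2-(ab)\varphi_{12}\big\}.
\end{aligned}\tag{19}
$$

Evaluating the transverse derivatives of $\mathcal Y$ gives the amplitudes (3):

$$
T_i=3\sum_{N,J}B_{NJ}\,P_J^{(i)}(\cos\theta)\,H_i^{NJ},\qquad i=0,1,2 . \tag{20}
$$

Here $P_J^{(i)}$ is the $i$-th derivative of $P_J$, and

$$
H_0=X^{J/2}\Big[G+\frac{J(J-1)W^2}{2X}Y\Big],\quad H_1=-QWX^{J/2-1}L,\quad H_2=-W^2X^{J/2-1}Y . \tag{21}
$$

### The real-photon limit

Put $t=\bar u$. As $s\to0^-$, the singular terms in (16) come from small $t$, where

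$$
\partial_u^{N-J}K_{J+1}\simeq \frac{2^{J+1}N!\,S^{N-J}}{(St-s)^{N+1}} .
$$

It follows that

$$
\varphi=-c\,(2/S)^{J+1}\ln(-s)+O(1),\qquad s\varphi_2\to-2c\,(2/S)^{J+1}. \tag{22}
$$

The same region gives the term of $U$ proportional to $s$ the finite limit $\frac12(2/S)^J$. In the other term of $U$ we may set $s=0$, where

$$
K_{J+1}=(2/S)^{J+1}\sum_{m\ge0}\frac{(J+m)!}{m!}\,\tau^m\,t^{m-J-1}. \tag{23}
$$

The derivatives produce the factor $\prod_{i=J+1}^N(m-i)$. The remaining integral is $\int_0^1 du\,u^{N-1}t^m=(N-1)!\,m!/(N+m)!$. Hence $U\to(2/S)^JR$, with

$$
\boxed{\;R_{NJ}(\tau)=\frac12+\frac{1-\tau}2\sum_{m=0}^\infty\tau^m\prod_{i=J+1}^N\frac{m-i}{m+i}\;} \tag{24}
$$

At $s=0$ one has $(ab)=(Pb)=-S/2$, $X=S^2/4$ and $U_1=(2/S)^{J+1}(JR+\tau R')$. The combinations $s\varphi$, $s\varphi_1$ and $sU_2$ vanish. Equations (18) and (21) then give

$$
\boxed{\;\begin{aligned}
H_0&=\kappa\big\{(c+2)\big[(c-c_J\tau)R+2\tau(1-\tau)R'\big]-4c(1-\tau)\big\},\\
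H_1&=2\kappa\sqrt{\tau(1-\tau)}\,\big\{(c+2)(R+\tau R')-2c\big\},\\
H_2&=2\kappa\,(c+2)\,\tau R .
\end{aligned}\;} \tag{25}
$$

Every factor in the product in (24) has modulus at most one. The expansion in $\tau$ therefore converges for all $Q^2>0$, with $0\le R\le1$ and $(1-\tau)|R'|\le1$. In particular $|H_0|\le11/3$ for all $N$ and $J$, so the series (20) for $T_0$ converges whenever $\sum|B_{NJ}|$ does.

For $J=N$ the product is empty and $R=1$. All kinematic corrections to $H_0^{NN}$ then add up to the factor $Q^2/(Q^2+W^2)$. For the model of [1] we find

$$
\begin{gathered}
H_0^{22}=1-\tau,\qquad H_1^{22}=-\tfrac13\sqrt{\tau(1-\tau)},\qquad H_2^{22}=\tfrac23\tau,\\
H_0^{20}=\frac{4\,[\tau+(1-\tau)\ln(1-\tau)]}{\tau^2}-1-\tau .
\end{gathered}\tag{26}
$$

These functions are singular at $W^2=-Q^2$, so the conventional expansion in $W^2/Q^2$ diverges for $W>Q$. This supports the numerical observation of [15] that $1/(qq')$ is the better expansion parameter.

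### Comparison with fixed-order results

Expanding (25) gives

$$
\begin{aligned}
H_0&=1-\tau\Big[\frac{c-2}{2c}+\frac{c_J(c+2)}{2c^2}\Big]+\tau^2\,\frac{(c+2)(c-c_J)(c-2-3c_J)}{c^2(c-2)^2}+\dots,\\
H_1&=-\frac2c\sqrt{\tau(1-\tau)}\,\Big[1+\tau\,\frac{(c+2)(c-c_J)}{c(c-2)}+\dots\Big],\\
H_2&=\frac{2(c+2)}{c(c-2)}\,\tau\,\Big[1-\tau\,\frac{c-c_J}{2c}+\dots\Big].
\end{aligned}\tag{27}
$$

The terms through twist four agree with Eq. (33) of [13].

To check twists five and six we use the terms with the distribution $E$ in Sec. II C of [15], which have the structure of a scalar target. The moments of their coefficient functions with the weight $2zC^{3/2}_{N-1}(v)$ are, in the notation of that paper:

| $T_0$ | $T_1$ | $T_{10}$ | $T_{11}$ | $T_2$ | $T_V$ | $T_3$ |
|---|---|---|---|---|---|---|
| $1$ | $-\frac1{c-2}$ | $-\frac1c$ | $-\frac{c+2}{c(c-2)}$ | $-\frac{c+2}{2c^2}$ | $\frac{c+2}{c^2(c-2)}$ | $-\frac{6(c+2)}{c^2(c-2)^2}$ |

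Crossing replaces $\hat t\to-2\tau$, $D_\xi|\hat P_\perp|^2D_\xi\to2\tau c_J$ and $D_\xi^2|\hat P_\perp|^4D_\xi^2\to4\tau^2c_J(c_J-2)$. With these substitutions their expressions reproduce every relative correction in (27), for all $N$ and $J$.

## 6. Light-cone sum rules

The OPE does not describe the long-distance part of the real photon. To estimate it we use dispersion relations in $s$, for $G,Y,L$ when $J\ge2$ and for $f_0,f_1$ when $J=0$.

These functions have no kinematic singularities and are analytic off the positive $s$ axis. They are at most logarithmic at $s=0$. They also decrease at infinity, because $\varphi=O(s^{-J-1}\ln s)$. In (19), the possible pole at $s=0$ cancels by (22), and the possible constant at infinity cancels because $\varphi\simeq-(2c/s)\ln(-s/Q^2)$ there. No subtractions are needed.

The spectral density $\rho=\pi^{-1}\mathrm{Im}$ of $\varphi$ follows from the zero $u_s$ of $D$:

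$$
\begin{gathered}
\rho_\varphi=2^{J+1}\,\partial_s^J\,\frac{\psi(u_s)}{u_s^J\sqrt\lambda},\qquad \psi=\frac c{N!}\,\partial_u^{N-J}z^N,\\
u_s=\frac{2Q^2}{Q^2+s-W^2+\sqrt\lambda},\qquad \lambda=4X=(S-s)^2+4Q^2s .
\end{gathered}\tag{28}
$$

All other densities are obtained by replacing $\varphi$ with $\rho_\varphi$ in (17)–(19).

We now make the hadronic assumption of [1,6]. The physical spectral density of each invariant amplitude is taken to be a narrow $\rho,\omega$ pole plus a continuum that equals the calculated density above $s_0$. Matching the Borel transforms fixes the residue of the pole as $\int_0^{s_0}ds\,\rho(s)\,e^{(m_\rho^2-s)/M^2}$. Setting $s=0$ then gives

$$
\boxed{\;H_i^{\rm LCSR}=H_i(\tau)+\delta H_i,\qquad
\delta H_i=\int_0^{s_0}\frac{ds}s\Big[\frac s{m_\rho^2}e^{(m_\rho^2-s)/M^2}-1\Big]\rho_i(s)\;} \tag{29}
$$

Here $H_i(\tau)$ is given by (25), and the $\rho_i$ carry the coefficients of (21) evaluated at $s=0$:

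$$
\begin{aligned}
J\ge2:\quad&\rho_0=\Big(\frac S2\Big)^{J}\Big[\rho_G+\frac{2J(J-1)W^2}{S^2}\rho_Y\Big],\\
&\rho_1=-QW\Big(\frac S2\Big)^{J-2}\rho_L,\qquad\rho_2=-W^2\Big(\frac S2\Big)^{J-2}\rho_Y;\\
J=0:\quad&\rho_0=-\frac S2\,\rho_{f_0}-\frac{S^2}4\,\rho_{f_1}.
\end{aligned}\tag{30}
$$

Since the limits (25) are finite, $\rho_i=O(s)$ and the integral in (29) converges. As in any sum rule, the choice of invariant amplitudes is part of the model. Ours reduces to that of [1] for $J=0,2$ at $W=0$.

For the $D$ wave of the lowest conformal spin, $N=J=2$, put $\Sigma=S-s$ and $y=Q^2s$. Then

$$
\begin{gathered}
\rho_\varphi=\frac{48(\lambda-6y)}{\lambda^{5/2}},\qquad \rho_U=\frac{24y\Sigma}{\lambda^{5/2}},\qquad
\rho_G=\frac{8y\,[3\Sigma\lambda-2W^2(\Sigma^2-y)]}{\lambda^{7/2}},\\
\rho_Y=-\frac{2y(\Sigma^2+2y)}{\lambda^{5/2}},\qquad
\rho_L=\frac{2s\,(\Sigma^3-Q^2\Sigma^2+4Q^2y)}{\lambda^{5/2}} .
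\end{gathered}\tag{31}
$$

For the $S$ wave with $N=2$ we take the residues of (A.6). With $r=S/\sqrt\lambda$, and with $z,v$ evaluated at $u_s$,

$$
\begin{aligned}
\rho_0={}&6zv\,r^2+\tau\big[(1-6z)^2r^3-v^3r^2\big]\\
&+\tau^2\big[6zv(1-3z)r^4-2z(1-2z)r^3\big]+6\tau^3z^2(1-2z)r^5 .
\end{aligned}\tag{32}
$$

As a check, $\int_0^\infty\rho_i\,ds/s$ reproduces (26) through first order in $\tau$.

At large $S$ and fixed $\tau$, the soft terms become

$$
\delta H_0^{22}\simeq-6(1-\tau)^2\frac{\Lambda^2}S,\qquad
\delta H_0^{20}\simeq-(6-7\tau+6\tau^2)\frac{\Lambda^2}S, \tag{33}
$$

where $\Lambda^2=s_0-m_\rho^{-2}\int_0^{s_0}ds\,s\,e^{(m_\rho^2-s)/M^2}$. The soft correction thus depends on both $W$ and the partial wave.

## 7. Radiative corrections

At $W=0$ in the hard amplitude, both $N=2$ densities reduce to $\rho_0=u^2\cdot6u\bar u(2u-1)$ with $u=Q^2/(Q^2+s)$. Equation (29) then coincides with the leading-order sum rule of [1].

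The $O(\alpha_s)$ quark and gluon terms of that sum rule can therefore be added to $2T_0$ without double counting. For the model of [1], the sum contains their complete next-to-leading-order result together with all leading-order powers of $W^2/Q^2$. The first missing kinematic terms are of order $\alpha_sW^2/Q^2$.

The $O(\alpha_s)$ contribution of the gluon transversity distribution [17] is added to $T_2$ in the same way.

## 8. Numerical results

We take $m_\rho^2=0.6$ GeV$^2$ and, as in [1], $s_0=1.5$ GeV$^2$ and $M^2=0.9$ GeV$^2$. The integral (29) is evaluated by hand with Simpson's rule at a step of $0.25$ GeV$^2$.

The table shows the leading-order $N=2$ amplitudes at $W^2=1.6$ GeV$^2$, close to the $f_2(1270)$ mass. They are given in units of the twist-two amplitude, so $B_{2J}$ drops out. The column "$W=0$" is the leading-order sum rule of [1], without its $O(\alpha_s)$ terms. The column "additive" adds to it the $W^2/Q^2$ term of [13].

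| $Q^2$ (GeV$^2$) | wave | $W=0$ | additive | $H_0(\tau)$ | $\delta H_0$ | $H_0^{\rm LCSR}$ |
|---|---|---|---|---|---|---|
| 4 | $S$ | 0.75 | 0.61 | 0.94 | −0.15 | **0.79** |
| 4 | $D$ | 0.75 | 0.35 | 0.71 | −0.10 | **0.61** |
| 10 | $S$ | 0.89 | 0.84 | 0.96 | −0.08 | **0.88** |
| 10 | $D$ | 0.89 | 0.73 | 0.86 | −0.07 | **0.79** |

Varying $M^2$ between $0.6$ and $1.2$ GeV$^2$ moves the $D$-wave soft term at $Q^2=4$ GeV$^2$ from $-0.13$ to $-0.08$. At the same $Q^2$ and $W^2$, the helicity-flip amplitudes are

$$
H_1^{\rm LCSR}=-0.151+0.009,\qquad H_2^{\rm LCSR}=0.190-0.014 ,
$$

where the second number in each is the soft term.

The two earlier corrections cannot simply be added. At $Q^2=4$ GeV$^2$ this would give $0.35$ for the $D$ wave instead of $0.61$, partly because the finite mass reduces the soft term by more than a factor of two. The two partial waves also receive different corrections, so power effects change the angular distribution as well as the normalization.

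At the tabulated points, $H_0(\tau)$ is already well approximated by the twist-six terms in (27). The numerical gain over crossing the results of [15] therefore lies mainly in $\delta H_0$, which requires the amplitude with two virtual photons.

## 9. Summary and conclusions

We have obtained the leading-order kinematic corrections to $\gamma^*\gamma^{(*)}\to\pi\pi$ to all twists, for every conformal and partial wave. They are contained in the gauge-invariant formula (12), which reduces for a real photon to (24) and (25). Given the OPE of [11,12], these results involve no further approximation. They extend the twist-four result for two virtual photons and the twist-six result for one.

The same formula yields the sum rules (29) for all three helicity amplitudes, with the dependence on $W$ retained. These rest in addition on the usual pole-plus-duality assumption. Dynamical higher twists and terms of order $\alpha_sW^2/Q^2$ remain to be calculated.

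The onset of twist-two dominance near $Q^2=4$ GeV$^2$, found in [1] for small $W$, does not extend to the $f_2$ region. There the calculated corrections lower the helicity-conserving $D$ wave by about 40% at $Q^2=4$ GeV$^2$ and by about 20% at $10$ GeV$^2$. Effects of this size matter for the extraction of $2\pi$DAs and gravitational form factors.

## Appendix: Integral identities

Let $f(\ell)$ be homogeneous of degree $d$, and let $w(u)$ vanish at both end points. Since $a=\ell+uP$, $b=\ell-\bar uP$ and $P\!\cdot\!\partial f=-\partial_uf$, integration by parts gives

$$
E_a\!\int\! wf=\int[(d+1)w+uw']f,\qquad E_b\!\int\! wf=\int[(d+1)w-\bar uw']f . \tag{A.1}
$$

Put $Z_0=hK_N$, $Z_1=(P\!\cdot\!\partial h)K_N$ and $Z_2=hK_{N+1}$. Their degrees are $-N$, $-N-1$ and $-N-2$. From $\partial K_m=\ell K_{m+1}$ and $\ell^2K_{m+1}=-2mK_m$ it follows that

$$
\partial^2Z_0=2Z_2,\quad \partial^2Z_1=\partial^2Z_2=0,\quad \ell^2Z_2=-2NZ_0,\quad (P\ell)Z_2=-\partial_uZ_0-Z_1 .
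$$

*First identity of (10).* This follows at once from the relations for $\partial^2Z_i$.

*Second identity.* Equation (A.1) gives

$$
(E_b+1)\mathcal V=-N\!\int\! u^{N-1}\bar u^{N+1}Z_2,\qquad (E_a+1)\mathcal V=-N\!\int\! u^{N+1}\bar u^{N-1}Z_2 . \tag{A.2}
$$

Applying $E_a+2$ to the first of these gives $c\int z^NZ_2=c\,\mathcal V$.

*Third identity.* By (A.1), the operator $(E_a+1)E_b$ acts on weights as

$$
w\to(d+1)(d+2)w+(d+2)vw'-zw'' .
$$

It multiplies each of the weights $z^N$, $vz^N$ and $z^{N+1}$ in (8) by $(N+1)(N+2)$, and adds $-Nz^{N-1}$ to the first. Hence

$$
\big[(E_a+1)E_b-c\big]\mathcal U=2(N+1)\,\mathcal U-N\!\int\! z^{N-1}Z_0 . \tag{A.3}
$$

Now use $(ab)=\ell^2+v(P\ell)-zW^2$ and $(vz^N)'=(4N+2)z^N-Nz^{N-1}$. These show that $(ab)\mathcal V$ also equals the right-hand side of (A.3).

*Fourth identity.* Use (A.2) together with $\bar u^2a^2+u^2b^2=(1-2z)\ell^2-2zv(P\ell)+2z^2W^2$. The left-hand side becomes

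$$
\int\Big\{\big[2N^2z^{N-1}(1-2z)+2N(vz^N)'\big]Z_0-2Nz^N\big(vZ_1+zW^2Z_2\big)\Big\}. \tag{A.4}
$$

The square bracket equals $4cz^N$, so (A.4) is $4c\,\mathcal U$.

*The $S$ wave with $N=2$.* Write $\langle w\rangle_m=\int_0^1du\,wK_m$. In this case $h\propto(Px)^2-W^2x^2/4$, and (8) gives

$$
\varphi=\langle\psi\rangle_1,\qquad U=\langle\psi\rangle_0-\tfrac32W^2\langle zv^2\rangle_1,\qquad \psi=6(1-6z).
$$

The subscripts 1 and 2 in (19) raise $m$ by one and insert $\bar u$ and $u$, respectively. Up to end-point terms, which cancel in (19),

$$
\begin{aligned}
(ab)\langle w\rangle_m&=\langle(vw)'-2(m-1)w\rangle_{m-1}-W^2\langle zw\rangle_m,\\
X\langle w\rangle_m&=\langle w''\rangle_{m-2}+(2m-3)W^2\langle w\rangle_{m-1}.
\end{aligned}\tag{A.5}
$$

Equation (19) then becomes

$$
f_0=2W^2\!\int_0^1\!du\,\frac{z(1-2z)}{D^2},\qquad
f_1=-12\!\int_0^1\!du\,\frac{z^2}{D^2}-4W^2\!\int_0^1\!du\,\frac{z^2(1-2z)}{D^3}. \tag{A.6}
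$$

Since $D=(u_s-u)[\sqrt\lambda-W^2(u_s-u)]$, the density of $\int w/D^m$ is the coefficient of $\delta^{m-1}$ in $w(u_s-\delta)(\sqrt\lambda-W^2\delta)^{-m}$. This gives (32).
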